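\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\kk{\mathbf k}
\newcommand\OO{\mathcal O}
\newcommand\TT{\mathcal T}
\newcommand\re{\operatorname{Re}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\colim{\operatorname{colim}}
\newcommand\MS{\operatorname{SS}}
\newcommand\head[1]{\par\vskip14pt\noindent{\bf #1}\par\nobreak\vskip4pt}
\newcommand\no[1]{\par\vskip6pt\noindent(#1)\ }
\newcommand\state[2]{\par\vskip8pt\noindent #1\par\nobreak\vskip3pt{\itshape #2}\par\vskip5pt}
\newcommand\pf{\par\noindent\underline{Proof}:\ }
\newcommand\QED{\hfill Q.E.D.\par}

\begin{document}

\title[NONLINEAR FINITE GROUP ACTIONS ON WEYL ALGEBRAS]{ON THE HOCHSCHILD COHOMOLOGY OF NONLINEAR FINITE GROUP ACTIONS ON WEYL ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

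\begin{abstract}
We remove the linearity hypothesis from the theorems of Alev, Farinati, Lambre and Solotar on the Weyl algebra $W$, as far as this can be done. For every automorphism $\sigma$ of prime power order, the Hochschild cohomology of the twisted bimodule $W_\sigma$ is one-dimensional, and its degree is the codimension of the fixed locus of the classical limit of $\sigma$. This gives the cohomology of $G*W$, and the unobstructedness of its deformations, for all faithful actions of a finite group $G$ whose elements have prime power order. The cohomological statements fail for every other finite order and every other finite group, but the Euler characteristic of $W_\sigma$ is $1$ for all $\sigma$ of finite order.
\end{abstract}

\maketitle

\head{INTRODUCTION}

Let $W$ be the complex Weyl algebra of a symplectic space $V$ of dimension $2n$. For $\sigma\in\Aut W$, let $W_\sigma$ be $W$ with the bimodule structure $a\cdot x\cdot b=ax\sigma(b)$, and let $H^\bullet(W_\sigma)$ be its Hochschild cohomology. If $G\subset\Aut W$ is finite, these spaces determine the cohomology of the smash product $G*W$, and so they control its deformations. J. Alev, M.A. Farinati, T. Lambre and A.L. Solotar \cite{AFLS} proved two theorems about \emph{linear} automorphisms:

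(1) If $\sigma\in Sp(V)$ is diagonalizable, $H^\bullet(W_\sigma)$ is a line, placed in degree $2k_\sigma=\operatorname{rank}(\sigma-1)$.

(2) If $G\subset Sp(V)$ is finite, $G*W$ has no odd cohomology, and $\dim H^{2k}(G*W)$ is the number of conjugacy classes with $k_\sigma=k$.

P. Etingof and V. Ginzburg \cite{EG} identified the resulting universal deformation with their Symplectic Reflection Algebras. G. Pinczon \cite{Pi} reproved these results and described the restriction of the cocycles to the Koszul complex. The cup product is computed in \cite{Su}, and closed formulas for the cocycles are given in \cite{SS}. All this concerns linear actions.

For $n=1$ every finite group of automorphisms is conjugate to a linear one. For $n>1$ there is no description of $\Aut W$, which is the reason given in \cite{Su} for restricting to $Sp(V)$. The nonlinear result closest to ours is due to Etingof \cite{Et}. If $\sigma$ comes from a finite order automorphism of a smooth affine variety $X$, he expresses the twisted cohomology of the algebra of differential operators $D(X)$ through $X^\sigma$. With classical Smith theory, this gives Theorem 1 below for automorphisms induced by polynomial automorphisms of $\CC^n$. There is a similar formula for formal quantizations over $\CC((\hbar))$ \cite{DE}. A general automorphism of $W$, however, preserves neither the Bernstein filtration nor the order filtration, and there is no formal parameter in which to expand it.

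The purpose of this paper is to treat arbitrary automorphisms of finite order. Reduction modulo primes attaches to $\sigma$ a polynomial symplectomorphism $\bar\sigma$ of $V^*$, its classical limit (\cite{BK}, \cite{Ts}; see (1.1)). If $\sigma$ has finite order, the fixed locus $Z_\sigma$ of $\bar\sigma$ is smooth and symplectic. It has Euler characteristic $1$ by the Lefschetz formula, so it is not empty. If the order is a prime power (we allow $1$), $Z_\sigma$ is connected by Smith theory, and we write $2k_\sigma$ for its codimension. We use the same notation when $\sigma$ is conjugate to a linear automorphism; it agrees with the one above.

\state{THEOREM 1}{Let $\sigma$ be any automorphism of $W$ of finite order $m$.

(1) One has $\sum_k(-1)^k\dim H^k(W_\sigma)=1$.

(2) If $m$ is a prime power, then $\dim H^{2k_\sigma}(W_\sigma)=1$, and $H^k(W_\sigma)=0$ for $k\ne2k_\sigma$.

(3) If $m$ is a prime power, every automorphism of $W$ commuting with $\sigma$ acts trivially on $H^\bullet(W_\sigma)$.}

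\state{THEOREM 2}{Let $G\subset\Aut W$ be a finite group, each element of which has prime power order or is conjugate in $\Aut W$ to a linear automorphism. Let $\Gamma_{2k}$ be the set of conjugacy classes of elements $\sigma\in G$ with $k_\sigma=k$.

(1) $H^k(G*W)=0$ for odd $k$, and $\dim H^{2k}(G*W)=\operatorname{card}\Gamma_{2k}$. The same holds for $W^G$.

(2) $G*W$ has a universal formal deformation, whose base is a power series ring in $\operatorname{card}\Gamma_2$ variables.}

The hypothesis on the orders is optimal:

\state{THEOREM 3}{(1) Let $n=12$. For every $m$ which is not a prime power, $W$ has an automorphism $\sigma$ of order $m$ such that $\dim H^k(W_\sigma)=1$ for $k=20,21,22$.

(2) Let $G$ be a finite group. The odd cohomology of $G*W$ vanishes for all faithful actions of $G$ on all Weyl algebras if and only if every element of $G$ has prime power order.}

The sections are organized as follows.

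(1) In section 1 we regard $W_\sigma$ as a holonomic $D$-module. We compute its exponential behaviour along curves in terms of $\bar\sigma$, and show that this behaviour characterizes it. The use of $p$-curvature to match $D$-modules with Lagrangian varieties comes from M. Kontsevich \cite{Ko}; see also C. Dodd \cite{Do}, whose results we do not use.

(2) In section 2 we make polynomial symplectomorphisms act on a complex version of the category of D. Tamarkin \cite{Ta}. We start from the theorem of Guillermou, Kashiwara and Schapira \cite{GKS}.

(3) In section 3 we deduce that $W_\sigma$ comes from a constructible complex with \emph{integer} coefficients. It can therefore be reduced modulo a prime dividing $m$, even if $\sigma$ itself cannot.

(4) In section 4 we apply Smith theory to this complex, and prove parts (1) and (2) of Theorem 1. Comparing a map with its iterate through a cyclic symmetry is an idea from Floer theory \cite{Se}, \cite{SZ}. It appears for Hochschild homology in \cite{LT}, and Smith theory for sheaves is developed in \cite{Tr}.

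(5) In section 5 we prove part (3) by cyclic homology, and deduce Theorem 2.

(6) In section 6 we prove Theorem 3.

\head{(1) THE CLASSICAL LIMIT AND THE EXPONENTS OF $W_\sigma$}

In sections 1, 3 and 4, $\sigma$ has finite order $m$, and $d=2n$.

\no{1.1} Fix a non-principal ultrafilter on the primes, and an isomorphism of $\CC$ with the ultraproduct of the fields $k_p=\overline{\FF}_p$. The words ``almost all $p$'' refer to this ultrafilter. An object described by finitely many complex numbers has reductions over the $k_p$. Finitely many algebraic equations and inequations which it satisfies remain true for almost all $p$.

The Weyl algebra $W(k_p)$ is Azumaya, and free of rank $p^d$ over its centre. If $z_1,\dots,z_d$ is a Darboux basis, the centre is the isomorphic image of the polynomial ring under
$$h=\sum c_az^a\longmapsto h^{[p]}=\sum c_a^pz^{pa}.$$
For $p>2$ this map does not depend on the basis. Define $\bar\sigma_p$ by $\sigma_p(h^{[p]})=(h\circ\bar\sigma_p)^{[p]}$. For almost all $p$, $\bar\sigma_p$ is a symplectomorphism, of degree bounded independently of $p$ (\cite{BK}, \cite{Ts}). So the $\bar\sigma_p$ are the reductions of a polynomial symplectomorphism $\bar\sigma$ of $V^*$. The map $\sigma\mapsto\bar\sigma^*$ is a homomorphism, equal to the identity on $Sp(V)$. In particular $\bar\sigma^m=1$.

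\no{1.2} The algebra $W^e=W\otimes W^{op}$ is the Weyl algebra with phase space $V^*\times V^*$, where the form is reversed on the second factor. The module $W_\sigma$ is the twist of $W$ by the automorphism $1\otimes\sigma$. Twisting preserves Gelfand--Kirillov dimension, so $W_\sigma$ is holonomic. Let $L=\{(z,\bar\sigma z)\}$, a Lagrangian subvariety isomorphic to $\CC^d$.

The symplectic group is transitive on $\mathbb P^{2d-1}$. By Kleiman's theorem, a general Lagrangian subspace $\Pi$ therefore meets a given cone of dimension $d$ only at $0$. We choose $\Pi$ with this property for the following cones: the characteristic variety of $W_\sigma$ for the Bernstein filtration, the asymptotic cone of $L$, and the subspaces $\{(z,\zeta z)\}$ with $\zeta^m=1$.

Take linear Darboux coordinates $(y,\xi)$ with $\Pi=\{y=0\}$. They identify $V^*\times V^*$ with $T^*Y$, where $Y=\CC^d$, and $W^e$ with $D(Y)$. The module $W_\sigma$ is finite over $\CC[y]$, so it is a vector bundle with a flat connection. The map $L\to Y$ is finite, hence flat; let $r$ be its degree. By the Quillen--Suslin theorem, $W_\sigma$ and $\OO(L)$ are free over $\CC[y]$. We choose $S\in\OO(L)$ with $dS=\xi\,dy|_L$.

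For $j\in\{1,m\}$, consider the Lagrangian subspace
$$\Delta_j=\{(z_i,z_i')_{i\in\ZZ/j}\ :\ z'_i=z_{i+1}\}\subset T^*Y^j .$$
It is transverse to $\Pi^j$, as one sees on each eigenspace of the cyclic shift. So it is the graph of $dq_j$, for a shift-invariant quadratic form $q_j$ on $Y^j$, and $q_m(y,\dots,y)=mq_1(y)$. We write $Me^g$ for the $D$-module $M$ with connection $\nabla+dg$. The bimodule $W$ is then $\OO e^{q_1}$.

\no{1.3} Let $E$ be a meromorphic connection on a curve. By the Levelt--Turrittin theorem, after a ramification $E$ is formally, at a given point, a sum of regular connections twisted by factors $e^\varphi$. The polar parts $\varphi$, counted with multiplicities, are the \emph{exponents} of $E$.

Let $\gamma:C\to Y$ be a morphism, possibly constant, from a smooth connected curve. After a finite base change, the fibre of $L$ over $\gamma$ consists of $r$ sections $w_1,\dots,w_r$, counted with multiplicities. Put $S_j=S(w_j)$. We call a holonomic $D(Y)$-module $M$ \emph{of type $L$} if the following holds for every $\gamma$: the derived inverse image $\gamma^*M$ is generically a connection of rank $r$ in degree $0$, and its exponents at each point of the smooth completion are the polar parts of $S_1,\dots,S_r$.

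\state{(1.4) PROPOSITION}{$W_\sigma$ is of type $L$.}

\pf A basis of $W_\sigma$ over $\CC[y]$ and its connection matrices give a finite presentation of $W_\sigma$. The isomorphism with the standard presentation is expressed by finitely many identities, so it persists for almost all $p$. The centre of $W^e(k_p)$ acts on the reduced module through $\OO(L_p)^{[p]}$, over which this module is free of rank $p^d$.

Let $\psi_i=\xi_i^{[p]}$ be the $p$-curvature operators, and let $a_i$ and $T$ be indeterminates. We compute the characteristic polynomial of $\sum a_i\psi_i$ over $k_p[y^p]$ in two ways, through $k_p[y]$ and through $\OO(L_p)^{[p]}$. The norm from $k_p[y]$ to $k_p[y^p]$ is the $p^d$-th power. Taking $p^d$-th roots, we get
$$\det\nolimits_{k_p[y]}\Big(T-\sum a_i\psi_i\Big)=\prod_{w\in (L_p)_y}\Big(T-\sum a_i\xi_i(w)^p\Big).$$
In particular the rank is $r$.

Fix $\gamma$ and a point of the completed curve. After a finite base change, we may assume that the $w_j$ and the exponents $\varphi_j$ are unramified. Let $u$ be a rational local parameter, and $\theta=u\,d/du$. The $p$-curvature is $p$-linear and commutes with inverse images. So on $\gamma^*W_\sigma$ modulo $p$, the eigenvalues of $\nabla_\theta^p-\nabla_\theta$ are
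$$\Big(\sum_i\xi_i(w_j)\,\theta(\gamma_i)\Big)^p=(\theta S_j)^p.\leqno(1.4.1)$$

Now truncate a formal gauge transformation to Levelt--Turrittin form. This gives a rational basis in which $\nabla_\theta=\theta+A+B$. Here $A=\operatorname{diag}(\theta\varphi_j)$, with $\varphi_j\in u^{-1}\CC[u^{-1}]$, and $B$ has no pole. Reduce modulo $p$, and group equal exponents into blocks.

Suppose that the part $B'$ of $B$ outside the diagonal blocks is $O(u^i)$. Solve $[A,X]=-B'$ with $X=O(u^{i+1})$. The gauge transformation $1+X$ replaces $B$ by $(1+X)^{-1}(B-B'+BX+\theta X)$, whose off-diagonal part is $O(u^{i+1})$. In the limit, $B$ is block diagonal over $k_p[[u]]$.

The $p$-curvature of $\theta+\theta\varphi_j$ is $(\theta\varphi_j)^p$, and that of $\theta+B$ has no pole. Compare with (1.4.1): after renumbering, $\theta(S_j-\varphi_j)$ has no pole modulo $p$. One renumbering works for almost all $p$. Hence $S_j-\varphi_j$ has no pole. \QED

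\state{(1.5) PROPOSITION}{Every holonomic module $M$ of type $L$ is isomorphic to $W_\sigma$.}

\pf
\no{1.5.1} Let $E_1,E_2$ be flat algebraic connections of the same rank on a smooth affine variety $U$, with the same exponents along all curves. We claim that their de Rham cohomologies have the same Euler characteristic.

By the theorem of Kedlaya and Mochizuki (\cite{Ke}, \cite{Mo1}), $U$ has a normal crossing compactification on which $E_1\oplus E_2$ has a good formal structure. At a boundary point, the difference of two distinct local exponents is a unit times a monomial with a pole. So they remain distinct on a curve which passes through this point and meets $U$. It follows that $E_1$ and $E_2$ have the same local exponents, with the same multiplicities.

The de Rham cohomology of $E_i$ is the cohomology, on the real oriented blow-up, of the $\RR$-constructible sheaf of horizontal sections of moderate growth. The dimension of a stalk is the number of exponents $\varphi$ for which $e^{-\varphi}$ has moderate growth near the point (\cite{Mo2}, \S5.1). The blow-up is compact, so the Euler characteristic depends only on these dimensions. This proves the claim; for an explicit index formula see \cite{KT}.

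\no{1.5.2} Put $\chi(E,M)=\sum(-1)^i\dim\operatorname{Ext}^i(E,M)$, for $E$ holonomic. Up to a fixed sign, this is the de Rham Euler characteristic of $\mathbb DE\otimes^{\mathbb L}_{\OO}M$, which is additive over a stratification of $Y$. Choose smooth affine strata on which the inverse images of $\mathbb DE$, $M$ and $W_\sigma$ have connections as cohomology sheaves. Then (1.4) and (1.5.1) give $\chi(E,M)=\chi(E,W_\sigma)$.

\no{1.5.3} Let $M'$ be the twist of $M$ by $1\otimes\sigma^{-1}$. Then $\chi(E,M')=\chi(E,W)$ for every holonomic $E$. Choose new general Darboux coordinates, so that $M'$ is a connection and $W=\OO e^q$. Taking $E$ supported at a point, we see that $M'$ has rank one. So $M'=\OO e^g$ for a polynomial $g$.

Next let $E$ be the direct image of $\OO e^q$ from a line. We find that $\OO e^{g-q}$ has de Rham Euler characteristic $1$ on this line. If $g-q$ had degree $e>0$ there, this number would be $1-e$. So $g-q$ is constant on every line, and $M'\simeq W$. \QED

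\head{(2) POLYNOMIAL SYMPLECTOMORPHISMS AND SHEAVES}

\no{2.1} Let $\kk$ be $\ZZ$ or a field. For a real manifold $X$, $\mathsf D(X)$ is the unbounded derived $\infty$-category of sheaves of $\kk$-modules. All functors are derived. We use the microsupport $\MS$ and its calculus from \cite{KS}; see \cite{RS} and \cite{KSZ} for the unbounded setting. A complex is \emph{simple} along a smooth conic Lagrangian if its microlocal type is $\kk$, up to a shift (\cite{KS}, \S7.5). We write $\dot T^*X$ for the complement of the zero section.

Let $\Omega'\subset\dot T^*X$ be open and conic. The complexes whose microsupport misses $\Omega'$ form a subcategory stable under limits and colimits, and its inclusion has a left adjoint (\cite{KSZ}, \S3). Let $\TT(\Omega')$ be its left orthogonal. Every $F$ then receives a functorial map $P_{\Omega'}F\to F$, with $P_{\Omega'}F\in\TT(\Omega')$, which is an \emph{isomorphism on $\Omega'$}: the microsupport of its cone misses $\Omega'$.

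If $\Omega'$ is an increasing union of open cones $\Omega_j$, then $\colim P_{\Omega_j}F$ has these two properties, so it equals $P_{\Omega'}F$. The projectors commute with colimits. Hence
$$\TT(\Omega')\simeq\lim\nolimits_j\TT(\Omega_j),\qquad F\mapsto(P_{\Omega_j}F)_j.\leqno(2.1.1)$$

\state{(2.2) LEMMA}{Let $\mathcal F\in\mathsf D(X\times\RR)$. Assume that the $ds$-component vanishes at each point of $\MS(\mathcal F)$ whose $T^*X$-component is in $\Omega'$ or in the zero section. Let $J$ be a bounded half-open interval. Then the microsupport of the direct image of $\mathcal F_{X\times J}$ on $X$ misses $\Omega'$.}

\pf By symmetry let $J=[a,b_0)$. Put $A=\{(s,b):a\le s<b\}$. Let $\mathcal G\in\mathsf D(X\times\RR_b)$ be the direct image of $\mathcal F\otimes\kk_A$ along the variable $s$; the projection is proper on the support.

The covectors of $\MS(\kk_A)$ have the form $(\lambda+\mu)ds-\mu\,db$, with $\lambda,\mu\ge0$. The tensor product is non-characteristic, and the direct image retains only the covectors with zero $ds$-component (\cite{KS}, 5.4.14 and 5.4.4). Over $\Omega'$ and over the zero section this forces $\lambda=\mu=0$. So $\mathcal G$ satisfies the same hypothesis as $\mathcal F$.

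By involutivity (\cite{KS}, 6.5.2 and 6.5.4), the part of $\MS(\mathcal G)$ over $\Omega'$ is invariant under translations in $b$. It is empty, because $\mathcal G=0$ for $b<a$. Restriction to $b=b_0$ is non-characteristic, and the result follows. \QED

\no{2.3} In this section $Y$ is any complex vector space. Let $N=Y\times\CC$, with projection $\pi:N\to Y$. We write covectors as $\re(\eta\,dy+\tau\,dt)$. Put
$$\Omega=\{\tau\ne0\},\qquad\rho:\Omega\to T^*Y,\quad \rho(y,t;\eta,\tau)=(y,-\eta/\tau).$$
We use $(w,t,\tau)$, with $w=\rho(y,t;\eta,\tau)$, as coordinates on $\Omega$. The Liouville form is $\re\tau(dt-\xi\,dy)$. The complexes whose microsupport misses $\Omega$ are the inverse images from $Y$. Therefore
$$\TT:=\TT(\Omega)=\{F:\pi_!F=0\}.$$
For a smooth Lagrangian $L'\subset T^*Y$, with a primitive $S'$ of $\xi\,dy$, put $\Lambda(L',S')=\{(w,S'(w),\tau):w\in L',\ \tau\neq0\}$.

\state{(2.4) LEMMA}{Let $L'\subset T^*Y$ be closed and proper over $Y$. If $F\in\TT$ and $\MS(F)\cap\Omega\subset\rho^{-1}L'$, then $\MS(F)\cap\dot T^*N\subset\Omega$.}

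\pf By properness, $\Omega'=\dot T^*N\setminus\rho^{-1}L'$ is open. It is invariant under translations in $t$, and $\tau=0$ on $\MS(F)\cap\Omega'$. Let $\mathcal F$ be the inverse image of $F$ under the submersion
$$N\times S^1\times\RR\to N,\qquad(y,t,e^{i\vartheta},s)\mapsto(y,t+se^{i\vartheta}).$$
It satisfies (2.2) for $X=N\times S^1$ and the cone $\Omega'\times T^*S^1$. Let $F'$ be the direct image with proper supports, on $N$, of its restriction to $N\times S^1\times[0,\infty)$. It is the colimit of the analogous objects for $[0,b)$. So $\MS(F')$ misses $\Omega'$.

The polar coordinate map $\varpi:S^1\times[0,\infty)\to\CC$ gives a triangle $\kk_\CC\to\varpi_*\kk\to\kk_{\{0\}}[-1]$. From it we get a triangle $\pi^{-1}\pi_!F\to F'\to F[-1]$. Thus $F'\simeq F[-1]$, and $\MS(F)$ misses $\Omega'$. \QED

\state{(2.5) PROPOSITION}{Let $\Psi$ be a polynomial symplectomorphism of $T^*Y$, and let $da=\Psi^*(\xi\,dy)-\xi\,dy$. Put $\widehat\Psi(w,t,\tau)=(\Psi w,t+a(w),\tau)$. There is a $\kk$-linear self-equivalence $\Phi$ of $\TT$ such that
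$$\MS(\Phi F)\cap\Omega=\widehat\Psi(\MS(F)\cap\Omega).$$
It preserves simplicity along Lagrangians of $\Omega$.}

\pf There is a smooth path of such pairs $(\Psi_s,a_s)$, $0\le s\le1$, from $(1,0)$ to $(\Psi,a)$. Indeed, translations reduce us to $\Psi(0)=0$. The maps $s^{-1}\Psi(sw)$ then join $\Psi$ to its linear part, and the symplectic group is connected. We take the path constant near its ends, and extend it to $\RR$. The isotopy $\widehat\Psi_s$ preserves the Liouville form. Its homogeneous Hamiltonian has the form $\re(\tau H_s(w))$.

Let $U_j\subset T^*Y$ be the open ball of radius $j$, and $\Omega_j=\rho^{-1}U_j$. Choose a smooth compactly supported function $\chi_j$, equal to $1$ near $\bigcup_s\Psi_s(\overline U_j)$. The function $\re(\tau\chi_j(w)H_s(w))$ extends smoothly by $0$ to $\dot T^*N$. Its flow $\widehat\Psi_s^j$ preserves $\tau$, commutes with translations in $t$, and moves only a compact set of values of $w$. So this flow is complete. It agrees with $\widehat\Psi_s$ on $\Omega_j$.

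By \cite{GKS}, Theorem 3.7, a homogeneous Hamiltonian isotopy of $\dot T^*N$ has a unique kernel on $N\times N\times\RR$ which is the diagonal at time $0$ and whose microsupport, off the zero section, lies in the Lagrangian graph of the isotopy. At each time the kernel is invertible. It is simple along the graph, because it is so at time $0$. We thus obtain self-equivalences $\Phi_j$ of $\mathsf D(N)$, which move microsupports by $\widehat\Psi^j_1$ and preserve simplicity (\cite{KS}, \S7.5). They restrict to equivalences $\TT(\Omega_j)\to\TT(\widehat\Psi\Omega_j)$.

We check that these are compatible. The functor $\Theta=\Phi_j^{-1}\Phi_{j+1}$ quantizes an isotopy which is the identity on $\Omega_j$. So $\Theta$ preserves $\TT(\Omega_j)$, and the homogeneous Hamiltonian vanishes on $\Omega_j$. For $F\in\TT(\Omega_j)$, the kernel gives a family $\mathcal F$ with $\mathcal F_0=F$ and $\mathcal F_1=\Theta F$, which satisfies (2.2) for $\Omega_j$. Hence the two restriction maps
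$$F\longleftarrow \mathrm{pr}_*\mathcal F_{N\times[0,1]}\longrightarrow\Theta F$$
are isomorphisms on $\Omega_j$. Applying $P_{\Omega_j}$ gives a natural isomorphism $F\simeq\Theta F$.

So the $\Phi_j$ commute with the inclusions $\TT(\Omega_j)\subset\TT(\Omega_{j+1})$, and with their right adjoints. By (2.1.1) they define an equivalence $\Phi F=\colim\Phi_jP_{\Omega_j}F$. The maps $\Phi F\leftarrow\Phi_jP_{\Omega_j}F\to\Phi_jF$ are isomorphisms on $\widehat\Psi\Omega_j$, which gives the stated properties. \QED

\head{(3) AN INTEGRAL MODEL OF $W_\sigma$}

We return to the notation of (1.2), and put $\Lambda=\Lambda(L,S)$. Its projection $\Sigma\subset N$ is an irreducible hypersurface, finite over $Y$. Vanishing cycles are normalized so that they preserve perversity.

\state{(3.1) PROPOSITION}{There is a bounded, algebraically constructible complex $F$ of $\ZZ$-modules on $N$, with perfect stalks, such that:

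(1) $\MS(F)\cap\dot T^*N=\Lambda$, and $F$ is simple along $\Lambda$.

(2) Let $F_y$ be the restriction to $\{y\}\times\CC$. The vanishing cycles of $F_y[1]$ at $t$ are free, in degree $0$. Their rank is the number of $w\in L_y$ with $S(w)=t$, counted with multiplicities.

(3) $(F\otimes\CC)[d+1]$ is perverse.}

\pf The map $\Psi=1\times\bar\sigma$ sends $\Delta_1$ to $L$. For a suitable $a$, $\widehat\Psi$ sends $\Lambda(\Delta_1,q_1)$ to $\Lambda$. Put $F=\Phi P_\Omega\ZZ_{\{t=q_1(y)\}}$. Then (1) follows from (2.5) and (2.4).

Two local branches of $S$ with the same differential belong to the same sheet of $L$. So for general $y$ the vertical line meets $\Sigma$ transversally, at $r$ distinct points. At each of them the vanishing cycles are $\ZZ$. Their degree is the same at all these points, since $\Sigma$ is irreducible. We shift $F$ so that (2) holds for general $y$. Since $R\Gamma_c(\CC,F_y)=0$, the stalks of $F$ off $\Sigma$ are then $\ZZ^r$, in degree $0$.

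Let $(y_0,t_0)$ be any point, $D$ a small closed disc around $t_0$, and $t_1\in\partial D$. Because $\tau\ne0$ on $\Lambda$, the direct image estimate shows that $R\Gamma(D,F_y)$ and $R\Gamma(D,t_1;F_y)$ are locally constant in $y$ near $y_0$. At $y_0$ they give the stalk and the vanishing cycles. Moving to a general $y$ proves (2), and shows that all stalks are perfect, in a fixed range of degrees.

Finally, $\Lambda$ is the algebraic conormal variety of $\Sigma$, without its zero section. So $F$ is algebraically constructible (\cite{KS}, 8.4.1). Part (3) is the microlocal criterion for perversity (\cite{KS}, 10.3.12). \QED

\no{3.2} We recall two facts on the affine line. Let $K$ be an algebraically constructible perverse sheaf on $\CC$, over a field. Then $R\Gamma_{\{\re t\ge c\}}(\CC,K)$ is an iterated extension of the vanishing cycles at the points with $\re t\ge c$, so it lies in degree $0$. Consequently, for any algebraically constructible complex, the maps between the spaces $H^\bullet_{\{\re t\ge c\}}$, for decreasing $c$, are injective.

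If $K$ corresponds to a regular holonomic module, then $\partial_t+1$ is injective on this module. The dimension of its cokernel, which is the rank of the Fourier transform, is the total dimension of the vanishing cycles.

\state{(3.3) PROPOSITION}{Let $f_1=t-q_1(y)$. For $c\ll0$,
$$H^k(W_\sigma)\simeq H^{k+1}_{\{\re f_1\ge c\}}(N,F\otimes\CC).$$}

\pf Let $\mathcal N$ be the algebraic regular holonomic module on $N$ whose unshifted de Rham complex is $F\otimes\CC$. The operator $\partial_t+1$ is injective on $\mathcal N$. Indeed, its kernel $\mathcal K$ generates a submodule $\mathcal K\boxtimes\CC[t]e^{-t}$, which is regular only if $\mathcal K=0$. So the direct image of $\mathcal Ne^t$ on $Y$ is a single holonomic module $M=\mathcal N/(\partial_t+1)\mathcal N$.

We claim that $M$ is of type $L$. For $\gamma:C\to Y$, the map $\gamma\times1$ is non-characteristic for $\mathcal N$. So $\mathcal N'=(\gamma\times1)^*\mathcal N$ is a regular holonomic module. By base change, $\gamma^*M$ is the direct image of $\mathcal N'e^t$. By (3.1)(2) and (3.2), it is generically a connection of rank $r$ in degree $0$.

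Now we use Theorem 1 of C. Roucairol \cite{Ro}. It states that the nonzero exponents of such a direct image are the polar parts of the branches $t=t(u)$ of the singular locus of $\mathcal N'$ which tend to infinity. Each branch is counted with the multiplicity of its conormal space in the characteristic cycle. By (3.1)(2), the branches with their multiplicities are the $S_j$. The claim follows, and $M\simeq W_\sigma$ by (1.5). Therefore
$$H^k(W_\sigma)=\operatorname{Ext}^k_{D(Y)}(\OO e^{q_1},M)=H^k_{dR}(Y,Me^{-q_1})=H^{k+1}_{dR}(N,\mathcal Ne^{f_1}).$$
To conclude, take the direct image of $\mathcal N$ by $f_1$, and apply (3.2) to its cohomology modules. \QED

\head{(4) HOCHSCHILD COHOMOLOGY OF $W_\sigma$}

For a complex $K$ and a locally closed set $A$, we denote by $K_A$ the restriction of $K$ to $A$, extended by zero.

\state{(4.1) LEMMA}{Let $K$ be a bounded semialgebraically constructible complex, over a field $\kk$, on a real vector space $X$. Let $A\subset X^m$ be locally closed, semialgebraic and invariant under the cyclic shift $\kappa$. Let $A^0\subset X$ be its intersection with the diagonal. Put
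$$E=H^\bullet(X^m,(K^{\boxtimes m})_A),\qquad E^0=H^\bullet(X,K_{A^0}).$$

(1) If $\kk=\CC$, the supertrace of $\kappa$ on $E$ is the Euler characteristic of $E^0$.

(2) If $\kk=\FF_\ell$ and $m$ is a power of $\ell$, then $\dim E^0\le\dim E$.}

\pf The equivariant complexes $(K^{\boxtimes m})_A$ and $(K_{A^0})^{\boxtimes m}$ have the same restriction to the diagonal. The complex of sections of the second one is $(E^0)^{\otimes m}$. In both cases we compute with an invariant triangulation of a large ball. We see that the fibre of restriction to the diagonal is a finite iterated extension of complexes induced from proper subgroups of $\langle\kappa\rangle$.

On an induced complex of this kind $\kappa$ has supertrace $0$. On $(E^0)^{\otimes m}$ its supertrace is $\chi(E^0)$. This proves (1).

For (2), suppose first that $m=\ell$. Induced complexes have no Tate cohomology, so our two complexes of sections have the same Tate cohomology. For the first one, $\dim\widehat H^0\le\dim E$. For the second one, choose a homogeneous basis $e_i$ of $E^0$. Then $(E^0)^{\otimes\ell}$ is the sum of the lines $\kk e_i^{\otimes\ell}$ and of a free module, so $\dim\widehat H^0=\dim E^0$. For general $m$, apply this to $K^{\boxtimes m/\ell}$ on $X^{m/\ell}$, and use induction. \QED

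\no{4.2} Choose $z_0\in Z_\sigma$, and write $w_0=(z_0,z_0)=(y_0,\xi_0)\in L\cap\Delta_1$. Normalize $S$ by $S(w_0)=q_1(y_0)$. This depends only on the component of $Z_\sigma$ containing $z_0$. Put $x_0=(y_0,S(w_0))\in N$.

Fix a field $\kk$, and write $F$ for $F\otimes\kk$. For $j\in\{1,m\}$, let $f_j=t_1+\dots+t_j-q_j$ on $N^j$, and
$$T_j(c)=H^\bullet_{\{\re f_j\ge jc\}}(N^j,F^{\boxtimes j}),\qquad T_j^{loc}=\mathcal H^\bullet_{\{\re f_j\ge0\}}(F^{\boxtimes j})_{(x_0,\dots,x_0)}.$$
The next statement is where the relation $\bar\sigma^m=1$ is used.

\state{(4.3) PROPOSITION}{For $c\le0$, the natural maps $T_m(c)\leftarrow T_m(0)\to T_m^{loc}$ are isomorphisms of one-dimensional spaces.}

\pf Let $s:N^m\to Y^m\times\CC$ add the coordinates $t_i$. Put $K=s_*F^{\boxtimes m}$ and $\psi=\re(t-q_m)$. Let $x=s(x_0,\dots,x_0)$, and $\Lambda_m=\Lambda(L^m,\sum S(w_i))$.

\no{4.3.1} We first show that $\MS(K)\cap\Omega=\Lambda_m$, that $K$ is simple along $\Lambda_m$, and that the natural map $\mathcal H^\bullet_{\{\psi\ge0\}}(K)_x\to T_m^{loc}$ is bijective.

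We work over a bounded open set of $Y$, over which $|t|<C$ on $\Sigma$. For $R>C$, put $K_R=s_*(F_{\{|t|\le R\}})^{\boxtimes m}$. Here $s$ is proper on the support, and $K=\lim K_R$. A covector of $\MS(K_R)\cap\Omega$ comes from covectors of the $m$ factors which all have the same $\tau\ne0$. Each of them either lies in $\Lambda$, and then $|t_i|<C$, or is an inward conormal to the circle, and then $t_i=-R\bar\tau/|\tau|$. If the second case occurs at all, then $|\sum t_i|\ge R-mC$.

The fibre of $K_{R+1}\to K_R$ is an iterated extension of similar objects, in which one factor is $F_{\{R<|t|\le R+1\}}$. All nonzero covectors of this factor are of the second kind, with radius $R$ or $R+1$. It follows that $K\to K_R$ is an isomorphism on $\Omega\cap\{|t|<R-mC\}$.

In this region only $\Lambda^m$ contributes. It is transverse to $\{\tau_1=\dots=\tau_m\}$, and each point of $\Lambda_m$ comes from exactly one point of the intersection, since $t_i=S(w_i)$. The rules for external products and proper direct images of simple sheaves (\cite{KS}, \S7.5) give the first two claims. The third follows by proper base change for $K_R$. Indeed, on the fibre $s^{-1}(x)$ the covector $d\re f_m$ lies in the microsupport only at $(x_0,\dots,x_0)$.

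\no{4.3.2} We now use section 2 with $Y^m$ in place of $Y$. The sheaf $G_c=\kk_{\{\psi\ge mc\}}$ belongs to $\TT$. With $K'=P_\Omega K$, we have
$$T_m(c)=\Hom^\bullet(G_c,K)=\Hom^\bullet(G_c,K').$$
Let $p_0=d\psi(x)$. By \cite{KS}, 6.1.2, the morphisms from $G_0$ to $K'$ in the category localized at $p_0$ form the space $\mathcal H^\bullet_{\{\psi\ge0\}}(K')_x$. So by (4.3.1), the map $T_m(0)\to T_m^{loc}$ is localization at $p_0$.

Since $\bar\sigma^m=1$, the formula
$$\Psi(z_i,z_i')_{i\in\ZZ/m}=(\bar\sigma^{-i}z_i,\ \bar\sigma^{-i-1}z_i')_{i\in\ZZ/m}$$
defines a polynomial symplectomorphism of $T^*Y^m$. It preserves $\Delta_m$, sends $L^m$ to $\Delta_1^m$, and fixes $(w_0,\dots,w_0)$. Choose $a$ vanishing at this point. Then $\widehat\Psi$ fixes $p_0$, and preserves the function $t-q_m$ over $\Delta_m$, hence also $\MS(G_c)\cap\Omega$. It sends $\Lambda_m$ to $\Lambda(\Delta_1^m,q')$, where $q'=\sum q_1(y_i)$. Let $\Phi$ be the equivalence (2.5). It is compatible with localization at $p_0$.

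By (2.4), the microsupport of $\Phi G_c$ consists of multiples of $d\psi$. So $\Phi G_c$ is the inverse image by $\psi$ of a complex on $\RR$. This complex is simple along the positive ray over $mc$, has no other nonzero covector, and has no compactly supported cohomology. It is therefore a shift of $\kk_{[mc,\infty)}$, and $\Phi G_c$ is a shift of $G_c$.

In the same way, $\Phi K'$ is the inverse image by $t'=t-q'$ of a complex on $\CC$. This complex is locally constant off $0$, and has one-dimensional vanishing cycles at $0$.

\no{4.3.3} The point $(y_0,\dots,y_0)$ lies in the kernel of the quadratic form $Q=q'-q_m$. In coordinates $(y',t')$ centred at $x$, we thus have $\psi=\re(t'+Q(y'))$. The complex $\Phi K'$ is constant along the orbits of $(y',t')\mapsto(\lambda y',\lambda^2t')$, $\lambda>0$, and $\psi$ is homogeneous. So for every $c\le0$, the cohomology of $\Phi K'$ with supports in $\{\psi\ge mc\}$ is the same as for $c=0$. For $c=0$, it maps isomorphically to its germ at $x$.

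This germ is one-dimensional, because adding a quadratic form in new variables only shifts vanishing cycles. Hence $\dim T_m(c)=1$, and $T_m(0)\simeq T_m^{loc}$. Finally, $T_m(0)\to T_m(c)$ is injective by (3.2), applied to $f_{m*}F^{\boxtimes m}$. \QED

\no{4.4} \underline{Proof of Theorem 1, (1) and (2)}. Let $Z$ be a component of $Z_\sigma$, and first take $\kk=\CC$. The vanishing cycles of $F[d+1]$ along $f_1=0$ form a perverse sheaf. By (3.1)(1), it is supported at the points where $d\re f_1\in\Lambda$. These correspond to points of $L\cap\Delta_1\simeq Z_\sigma$. We choose $z_0$ general in $Z$, so that near $x_0$ this sheaf is a local system on $Z$, placed in degree $-\dim Z$. Then
$$T_1^{loc}\ \text{is concentrated in degree}\ d+1-\dim Z.\leqno(4.4.1)$$

Take $c\ll0$ and $0<\varepsilon\ll\delta\ll1$. Let $B\subset N^m$ be the closed ball of radius $\delta$ around $(x_0,\dots,x_0)$, and put
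$$A_1=\{\re f_m>mc\},\qquad A_2=\{\re f_m>-m\varepsilon\},\qquad A_3=A_2\cap B.$$
By semialgebraic triviality, the spaces $E$ of (4.1) for these sets are $T_m(c)$, $T_m(0)$ and $T_m^{loc}$. Since $f_m=mf_1$ on the diagonal, the spaces $E^0$ are $T_1(c)$, $T_1(0)$ and $T_1^{loc}$.

By (4.3) and (4.1)(1), $\chi(T_1(c))$ and $\chi(T_1^{loc})$ both equal the supertrace of $\kappa$ on one and the same line. This is an integer and a root of unity, so it is $\pm1$. The degree in (4.4.1) is odd. Hence $\dim T_1^{loc}=1$ and $\chi(T_1(c))=-1$. With (3.3), this proves (1).

Now let $m$ be a power of a prime $\ell$, and take $\kk=\FF_\ell$. By (4.3), $E=0$ for $A=A_1\setminus A_2$ and for $A=A_2\setminus A_3$. By (4.1)(2), $E^0=0$ for these two sets. With integer coefficients, the complexes $R\Gamma(N,F_{A^0})$ are perfect. They vanish modulo $\ell$, so they vanish after tensoring with $\CC$. Thus, over $\CC$,
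$$T_1(c)\simeq T_1(0)\simeq T_1^{loc}.$$
By (3.3) and (4.4.1), $H^\bullet(W_\sigma)$ is a line in degree $d-\dim Z=2k_\sigma$. \QED

\no{4.5} \emph{Remark}: It follows that $k_\sigma$ does not depend on the choices made in (1.1).

\head{(5) COHOMOLOGY AND DEFORMATIONS OF $G*W$}

\no{5.1} Let $\sigma$ have finite order $m$. Assume that $m$ is a power of a prime $\ell$, or that $\sigma$ is linear. Put $C=\langle\sigma\rangle$ and $B=C*W$. The Hochschild and cyclic homologies of $B$ are graded by $C$. The component $HH_\bullet(B)_\sigma$ is the space of $C$-coinvariants of $H_\bullet(W,W_\sigma)$.

Since $\CC[C]$ is semisimple, $HC_{2j}(\CC[C])$ has a unique class which the $j$-th power of the periodicity operator sends to $\sigma\in HC_0$. Let $c_j\in HC_{2j}(B)_\sigma$ be its image. It is fixed by every automorphism of $W$ commuting with $\sigma$.

\state{(5.2) LEMMA}{$c_j\ne0$ for $j\ge nm$.}

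\pf Choose finitely many eigenvectors of $\sigma$ which generate $W$. They give an equivariant surjection from a free algebra $T$ onto $W$. So $B=A/I$, with $A=C*T$. For any extension $B=A/I$ there are Connes homomorphisms
$$HC_{2j}(B)\longrightarrow A/(I^{j+1}+[A,A]).$$
On classes coming from $A$ they are given, up to a nonzero scalar, by the $j$-th power of the periodicity operator \cite{Qu}. So $c_j=0$ would imply
$$\sigma\in I^{j+1}+[A,A].\leqno(5.2.1)$$

This identity and all our data are defined over a finitely generated subring $R\subset\CC$. We may assume that $R$ is smooth over $\ZZ$, and contains $1/m$ and a primitive $m$-th root of unity $\zeta$. Choose a homomorphism $R\to k_p$ with $p$ large. By smoothness it lifts to the ring $\mathfrak o$ of Witt vectors of $k_p$.

The map $\bar\sigma_p$ has a fixed point. In the linear case we take the origin. In the other case, $\bar\sigma_p$ permutes a set $\FF_q^{2n}$, whose cardinality is prime to $\ell$. The fibre of the Azumaya algebra $W(k_p)$ at this point is $\operatorname{Mat}_{p^n}(k_p)$. On it, $\sigma$ is conjugation by a matrix $U$ with $U^m=1$.

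Diagonalize $U$, and lift it to $\widetilde U$ over $\mathfrak o$, with $\widetilde U^m=1$. Lift the images of the generators of $T$ to eigenvectors of conjugation by $\widetilde U$. We obtain a representation over $\mathfrak o$ of the $R$-form of $A$, which sends $I$ to matrices divisible by $p$. So (5.2.1) gives $\operatorname{tr}\widetilde U\in p^{j+1}\mathfrak o$.

Now $\operatorname{tr}\widetilde U\in\ZZ[\zeta]$ is a sum of $p^n$ roots of unity, and it is not zero. If $m$ is a power of $\ell$, the homomorphism $\ZZ[\zeta]\to\FF_\ell$ sends it to $p^n$. If $\sigma$ is linear, with eigenvalues $\zeta_i^{\pm1}$, take for $U$ its action on $k_p[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$. The trace is then $\prod_i(1+\zeta_i+\dots+\zeta_i^{p-1})\neq0$.

So the norm of $\operatorname{tr}\widetilde U$ is a nonzero integer, divisible by $p^{j+1}$ and of absolute value at most $p^{nm}$. This is impossible. \QED

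\state{(5.3) PROPOSITION}{For $\sigma$ as in (5.1), every automorphism $h$ commuting with $\sigma$ acts trivially on $H^\bullet(W_\sigma)$.}

\pf Cap product with a generator of the line $HH_{2n}(W)$ is an isomorphism $H^k(W_\sigma)\to H_{2n-k}(W,W_\sigma)$ (\cite{VdB}, \cite{AFLS}). So $H_\bullet(W,W_\sigma)$ is a line, by (4.4) or by \cite{AFLS}.

Let $i$ be minimal with $c_i\neq0$. By Connes' exact sequence, $c_i$ comes from $HH_{2i}(B)_\sigma$. Hence the line $H_\bullet(W,W_\sigma)$ maps equivariantly onto $\CC c_i$, and $h$ acts trivially on it. The case $\sigma=1$ shows that $h$ fixes the generator of $HH_{2n}(W)$. So the cap product is equivariant, and the result follows. \QED

This completes the proof of Theorem 1.

\no{5.4} \underline{Proof of Theorem 2}. For any finite group acting on $W$, one has (\cite{AFLS}; see also the proof of Corollary 2.4 in \cite{Et})
$$H^\bullet(G*W)=\bigoplus_\sigma H^\bullet(W_\sigma)^{S_\sigma}.$$
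Here $\sigma$ runs over representatives of the conjugacy classes, and $S_\sigma$ is the centralizer in $G$. By (4.4), \cite{AFLS} and (5.3), each summand is a line in degree $2k_\sigma$.

The algebra $W$ is simple and its units are scalars, so $G$ acts by outer automorphisms. Therefore $G*W$ is simple, and Morita equivalent to $W^G$. This proves (1). In particular $H^1(G*W)=H^3(G*W)=0$. By standard deformation theory there is a universal deformation over the formal neighbourhood of $0$ in $H^2(G*W)$, which is (2). \QED

\head{(6) ORDERS WHICH ARE NOT PRIME POWERS}

The examples are affine modifications, in the sense of \cite{KZ}. They use an equivariant map of degree one between spheres with different fixed sets. Equivariant maps of degree one are a classical device in transformation groups; see \cite{Pe}.

\no{6.1} Write $m=ab$, with $a,b>1$ coprime. Choose positive multiples $A$ of $a$ and $B$ of $b$ with $A-B=1$. On $\CC^6=\CC^3\times\CC^3$, put $q(u,v)=u\cdot v$, and let $Q=\{q=1\}$. Define
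$$e(u,v)=\big(u_1^{A+1}v_1+u_2v_2^{B+1},\ u_1u_2,\ u_3\big).$$
This vector does not vanish on $Q$. Indeed, if $u_2=u_3=0$ its first entry is $u_1^A\ne0$. If $u_1=u_3=0$ it is $v_2^B\ne0$.

The quadric retracts onto the sphere $v=\bar u$. On this sphere, the inverse image of the positive ray through $(1,0,0)$ has $A$ points with $u_2=0$, each of local degree $1$. It has $B$ points with $u_1=0$, each of local degree $-1$. So $e:Q\to\CC^3\setminus0$ has degree $1$, as does $u$.

For a smooth affine variety, the orbits of unimodular vectors of length $3$ under elementary matrices are the $\mathbb A^1$-homotopy classes of maps to $\mathbb A^3\setminus0$ (\cite{Fa}, Theorem 2.1, and \cite{AHW}, Corollary 4.2.6). The map $u$ is an $\mathbb A^1$-equivalence. By Morel's theorem \cite{Mor}, the classes of self-maps of $\mathbb A^3\setminus0$ form $GW(\CC)=\ZZ$, so they are detected by the degree. Hence $e=Eu$ on $Q$, where $E$ is a product of elementary matrices. We lift $E$ to $SL_3(\CC[u,v])$.

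\no{6.2} Let $\mu_m$ act on two copies of $\CC^6$. On the first, with coordinates $z=(u,v)$, the weights are $(b,a,1;-b,-a,-1)$. On the second, with coordinates $x$, they are $(0,a+b,1;0,-a-b,-1)$. Choose a polynomial vector $e'$ with $e\cdot e'=1$ on $Q$. Taking weight components, we may assume that $\alpha=(e,e'):Q\to Q$ is equivariant from the first action to the second.

Put $v'=E^{T}e'$ and $J=v'v^T-vv'^T$. The matrix $J$ is skew-symmetric. On $Q$ we have $u\cdot v'=1$, so $v+Ju=v'$. Thus the linear maps
$$O(z):(u'',v'')\longmapsto\big(Eu'',\ (E^{T})^{-1}(v''+Ju'')\big)$$
preserve $q$, depend polynomially on $z$, and satisfy $\alpha(z)=O(z)z$ on $Q$.

Let $I\subset\CC[x,z]$ be the ideal of $\{(\alpha(z),z):z\in Q\}$, and let $g=q(x)-1\in I$. Both are stable under $\mu_m$. So $\mu_m$ acts faithfully on $X=\operatorname{Spec}\CC[x,z][I/g]$.

\state{(6.3) LEMMA}{$X\simeq\CC^{12}$, and $X^{\mu_m}\simeq\{(s,s')\in\CC^2:ss'\ne1\}$. On the fixed locus, $g=ss'-1$.}

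\pf Put $x'=O(z)^{-1}x$. Then $(x',z)$ are polynomial coordinates, $g=q(x')-1$, and $I=(g,z-x')$. So $\OO(X)=\CC[x',(z-x')/g]$ is a polynomial ring in $12$ variables.

At a fixed point $z=0$. Where $g$ vanishes on $X$, so does $I$, and then $z\in Q$. So all fixed points lie in $\{g\ne0\}$, where $(x,z)$ are coordinates and the action is linear. Exactly two of the weights vanish modulo $m$, which gives the result. \QED

\no{6.4} \underline{Proof of Theorem 3}. Let $\sigma$ be an automorphism of finite order of a smooth affine variety $X$, and let $X_i$ be the components of $X^\sigma$. By \cite{Et}, Proposition 2.3,
$$H^k(D(X),D(X)_\sigma)\simeq\bigoplus_iH^{k-2\operatorname{codim}X_i}(X_i,\CC),$$
equivariantly for the automorphisms of $X$ commuting with $\sigma$.

Take $X$ as in (6.3), and let $\sigma$ generate $\mu_m$. The fixed locus has codimension $10$. It is the complement of a smooth curve $\CC^*$ in $\CC^2$, so its Betti numbers are $1,1,1$, and its $H^1$ is spanned by $dg/g$. This proves (1).

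In (2), sufficiency is Theorem 2. Conversely, let $\sigma\in G$ have order $m$ as above, and let $C=\langle\sigma\rangle$ act on $X$. The group $G$ acts by right translations on the affine space
$$X'=\{\phi:G\to X\ :\ \phi(ch)=c\,\phi(h)\text{ for }c\in C,\ h\in G\}.$$
We multiply $X'$ by a faithful linear representation. This makes the action faithful, and does not change the cohomology of the fixed loci.

The fixed locus of $\sigma$ is a product of non-empty varieties. It has one factor $X^\sigma$ for each $h\in C\backslash S_\sigma$, given by $\phi(h)$. The function $\prod_hg(\phi(h))$ is an $S_\sigma$-invariant unit on it, whose logarithmic differential is a nonzero class in $H^1$. By the formula in (5.4), $G*W$ has odd cohomology. \QED

\no{6.5} \emph{Remark}: When $m$ is not a prime power, Theorem 1 gives only the Euler characteristic of $H^\bullet(W_\sigma)$. We do not know whether $H^\bullet(W_\sigma)$ is always the cohomology of $Z_\sigma$, each component being shifted by its codimension.

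\end{document}
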